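\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\disc}{disc}
\newenvironment{pf}{\par\noindent\textsc{Proof:} }{\qed\par\bigskip}

\begin{document}

\title{\textbf{Curves of genus 2 and binary forms with square discriminant}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A level 2 structure on a curve of genus 2 is an ordering of its 6 Weierstrass
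points. Curves with such a structure are parametrized by $M_{0,6}$, where
$M_{0,n}$ is the moduli space of $n$ distinct ordered points on the line.
Every subgroup $G$ of $\Sy_6\cong Sp_4(\F_2)$ defines an intermediate moduli
space $M_{0,6}/G$. The two extreme cases go back to the nineteenth century.
Joubert's invariants identify $M_{0,6}$ with an open part of a nodal cubic
threefold. Stephanos found that $M_2=M_{0,6}/\Sy_6$ is birational to the space
$\PP^3/\Sy_5$ of Desargues configurations, and Avritzer and Lange \cite{AL}
explained his theorem by means of Jacobians of pencils of binary forms. Both
spaces are rational. We prove the rationality of all the spaces in between.
The essential case is that of the alternating group, which we also treat for
binary forms of every odd degree.

\bigskip

The space $M_{0,n}/\Sy_n$ is rational by a theorem of Bogomolov and Katsylo
(see \cite{BK}). The question whether $M_{0,n}/G$ is rational over $\Q$ is
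known as Noether's problem for fields of cross-ratios (see \cite{Ts}).
Hashimoto and Tsunogai \cite{HaTs} answered it for 14 of the 16 transitive
subgroups of $\Sy_6$ and left the groups $\Al_6$ and $PSL_2(\F_5)$ open.

Noether's original problem, for the field $\Q(x_1,\dots,x_n)^{\Al_n}$, was
solved for $n=5$ by Maeda \cite{Ma}. Scavia \cite{Sc} proved stable
rationality for $n=6,7$, and very recently the problem was solved for all $n$
in \cite{NA}. The variety $M_{0,n}/\Al_n$ has three dimensions fewer. It is
the double cover of the moduli space of binary forms defined by the square root
of the discriminant. For odd $n$ the results just quoted show that it is stably
rational. For $n=6$ they give stable rationality over $\C$, when combined with
the stable linearization of the Segre cubic in \cite{HT}. Our main results are
the following.

\medskip\noindent
(1) {\it The variety $M_{0,n}/\Al_n$ is rational over $\Q$ for $n=6$ and for
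every odd $n\geq5$.}

\medskip\noindent
(2) {\it The variety $M_{0,6}/G$ is rational over $\Q$ for every subgroup $G$
of $\Sy_6$.}

\bigskip

Statement (2) settles both cases left open in \cite{HaTs}. Removing the three
extra dimensions matters in Galois theory, because $n-3$ is the classical upper
bound for the essential dimension of $\Al_n$ (see \cite{BR}), and this bound is
sharp for $n=6,7$. We deduce:

\medskip\noindent
(3) {\it For $n$ as in {\rm (1)}, the group $\Al_n$ has a generic polynomial
over $\Q$ with $n-3$ parameters. The least possible number of parameters is
$3$ for $\Al_6$ and $4$ for $\Al_7$.}

\bigskip

We do not know whether (1) holds for even $n\geq 8$. Statement (2), on the
other hand, does not extend to hyperelliptic curves of large genus, even for
groups whose linear Noether problem is trivial:

\medskip\noindent
(4) {\it For every $g\geq6$ there is a subgroup $G\cong(\Z/2)^3$ of
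$\Sy_{2g+2}$ such that the unirational variety $M_{0,2g+2}/G$ is not stably
rational over $\C$.}

\bigskip

Section 2 collects the tools. Statement (1) is proved in Section 3 for odd $n$,
using Mestre's pencils with square Jacobian, and in Section 4 for $n=6$, using
a sextic surface which is singular along two quartic curves. Statements (2),
(3) and (4) are the subject of Sections 5, 6 and 7.

\section{The moduli spaces $M_{0,n}/G$}

Up to Section 6, varieties and maps are defined over $\Q$ unless another field
is named, and rational means rational over $\Q$. Statements about general points
or fibres refer to complex points. For $n\geq5$ let
\[ K_n=\Q(M_{0,n})=\Q(x_1,\dots,x_n)^{PGL_2}. \]
The group $\Sy_n$ acts faithfully on $K_n$, and $K_n^G$ is the function field
of $M_{0,n}/G$. We regard $\Sy_{n-1}$ as the stabilizer of the last index. By a
{\it conic} over a field we mean a smooth projective geometrically irreducible
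curve of genus 0. A conic with a divisor of odd degree is a projective line.

\begin{lema}\label{conics}
Two conics over a field $k$ of characteristic $0$ are isomorphic if there is a
morphism $C\to C'$ of odd degree between them.
\end{lema}

\begin{pf}
If $C'$ has a $k$-point, then $C$ has a divisor of odd degree and both curves
are $\PP^1$. Otherwise the Brauer class of $C'$ is a nonzero element of the
kernel of $Br(k)\to Br(k(C))$. By Witt's theorem this kernel is generated by
the class of $C$, which has order at most 2. So the two classes agree, and a
conic is determined by its class.
\end{pf}

We use three known results on the invariants of a finite group $G$.

\medskip\noindent
(A) If $G$ acts on $L(t)$, preserves the field $L$ and multiplies $t$ by
elements of $L$, then $L(t)^G=L^G(t')$ for some $t'$
(\cite{AHK}, Theorem 3.1).

\medskip\noindent
(B) The quotient by $G$ of a del Pezzo surface over $\Q$ of degree $\geq5$ with
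a rational point is rational (\cite{Tr}, Theorem 1.1).

\medskip\noindent
(C) If $G$ acts on $\Q(t_1,t_2,t_3)$ by sending each $t_i$ to Laurent monomials
with coefficient 1, then the field of invariants is rational
(\cite{HK}, \cite{HR}).

\begin{lema}\label{split}
If a finite subgroup $G$ of $PGL_4(\Q)$ preserves both summands of a nontrivial
decomposition $\Q^4=W_1\oplus W_2$, then $\PP^3/G$ is rational.
\end{lema}

\begin{pf}
Let $L$ be the function field of $\PP(W_1)\times\PP(W_2)$, which is $\PP^2$ or
$\PP^1\times\PP^1$. Then $\Q(\PP^3)=L(t)$, where $t$ is a linear form on $W_1$
divided by a linear form on $W_2$. Apply (A) and (B).
\end{pf}

\begin{lema}\label{mult}
On the space of monic polynomials of degree $n$, the discriminant vanishes to
order at least $n-r$ at a polynomial with $r$ distinct roots.
\end{lema}

\begin{pf}
Up to sign, $\disc f$ is the determinant of multiplication by $f'$ on
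$\C[z]/(f)$. This map has corank $\deg\gcd(f,f')=n-r$.
\end{pf}

Finally we recall the classical model of $M_{0,6}$ (see \cite{DO}, Chapter I,
and \cite{HMSV}). Joubert's invariants define a birational map from $M_{0,6}$
to the {\it Segre cubic}
\[ z_1+\dots+z_6=z_1^3+\dots+z_6^3=0 \]
in $\PP^5$. Under this map $\Sy_6$ acts by permuting the $z_i$ through an outer
automorphism. This automorphism preserves $\Al_6$, and it takes the transitive
subgroups $PGL_2(\F_5)$ and $PSL_2(\F_5)$ to conjugates of $\Sy_5$ and $\Al_5$.
The two equations say that $f(z)=\prod(z-z_i)$ has no terms of degree 5 and 3.
So we can write uniquely
\begin{equation}\label{joubert}
f(z)=p(z^2-\alpha)+cz,\qquad p(w)=w^3+Pw+S.
\end{equation}
The functions $\alpha,P,S,c$ have degrees $2,4,6,5$. They are algebraically
independent generators of the field of symmetric functions on the affine cone
over the Segre cubic.

\section{Pencils whose Jacobian is a square}

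In this section we prove statement (1) for odd $n$.

\begin{teo}\label{odd}
For odd $n\geq5$ the field $K_n^{\Al_n}$ is rational.
\end{teo}

We show first that its extension $K_n^{\Al_{n-1}}$ of degree $n$ is rational,
and then that the two fields are isomorphic. Both steps use the same matrix.
For distinct numbers $x_1,\dots,x_N$ let $Z=Z(x)$ be the skew-symmetric matrix
with
\[ Z_{ij}=\frac1{x_i-x_j}\qquad(i\neq j). \]

\begin{lema}\label{eigen}
For $N=2m$ and general $x$, the matrix $Z(x)$ has $N$ distinct nonzero
eigenvalues.
\end{lema}

\begin{pf}
Take $x_{2j}=j$ and $x_{2j-1}=j+\varepsilon/j$. As $\varepsilon\to0$, the matrix
$\varepsilon Z$ tends to a block diagonal matrix with eigenvalues
$\pm j\sqrt{-1}$, $1\leq j\leq m$.
\end{pf}

The next proposition is a version of the theorem of \cite{NA} which takes the
affine group into account. Since we need this version, we include a proof. It
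rests on the commutation relation of the Calogero--Moser system
(see \cite{KKS}).

\begin{prop}\label{marked}
For odd $n\geq5$ the field $K_n^{\Al_{n-1}}$ is rational.
\end{prop}

\begin{pf}
Put $N=n-1=2m$. Moving $x_n$ to infinity identifies $K_n$ with the field of
functions of degree 0 on the hyperplane $H:\ x_1+\dots+x_N=0$. Let
$X={\rm diag}(x_1,\dots,x_N)$ and $e=(1,\dots,1)^t$. Then
\begin{equation}\label{CM}
XZ-ZX=ee^t-I.
\end{equation}
Define homogeneous symmetric functions on $H$ by
\[ \det(zI-Z)=z^N+\sigma_1z^{N-2}+\dots+\sigma_m,\qquad
   \tau_j=\tr(XZ^{2j}), \]
and note that $\tau_0=0$. We claim that
$\sigma_1,\dots,\sigma_m,\tau_1,\dots,\tau_{m-1}$ determine a general
$x\in H$ up to a permutation.

Let $\pm\lambda_1,\dots,\pm\lambda_m$ be the eigenvalues of $Z$. By
Lemma~\ref{eigen}, $\C^N$ is the direct sum of the planes
$\ker(Z^2-\lambda_j^2)$. They are mutually orthogonal for the standard bilinear
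form. The projector $\Pi_j$ onto the $j$-th plane is a polynomial in $Z^2$.
Multiplying (\ref{CM}) by $\Pi_j$ and taking traces gives $e^t\Pi_je=2$. Hence
the vectors $e_j=\Pi_je$ and $Ze_j$ have Gram matrix
${\rm diag}(2,-2\lambda_j^2)$ and form a basis of this plane.

Suppose $x'\in H$ has the same values $\sigma_j,\tau_j$, and define
$X',Z',e_j'$ accordingly. The linear map $\gamma$ with $\gamma e_j=e_j'$ and
$\gamma Ze_j=Z'e_j'$ is orthogonal and satisfies $\gamma Z=Z'\gamma$ and
$\gamma e=e$. By (\ref{CM}), the symmetric matrix $Y=\gamma^{-1}X'\gamma-X$
commutes with $Z$. It is therefore a polynomial in $Z$, and being symmetric it
is an even one. So $Y=\sum y_i\Pi_i$. The equations
\[ 0=\tr(YZ^{2j})=2\sum_iy_i\lambda_i^{2j}\qquad(0\leq j<m) \]
force $Y=0$. Thus $X$ and $X'$ have the same eigenvalues, which proves the
claim.

In characteristic 0 the claim implies that our $N-1$ functions generate
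$\Q(H)^{\Sy_N}$. The Pfaffian of $Z$ is a nonzero alternating function with
square $\sigma_m$. Hence
\[ \Q(H)^{\Al_N}=\Q(\sigma_1,\dots,\sigma_{m-1},\Pf Z,
   \tau_1,\dots,\tau_{m-1}). \]
These $N-1$ generators are homogeneous and algebraically independent. The
subfield of degree 0 is generated by a basis of the lattice of Laurent monomials
of degree 0 in them, so it is rational.
\end{pf}

A base point free pencil $\ell$ of binary forms of degree $n$ defines a map
$\varphi_\ell:\PP^1\to\ell$ of degree $n$, which sends a point to the member
vanishing there. Its ramification divisor is given by the Jacobian of the
pencil. The following lemma is due to Mestre \cite{Me}.

\begin{lema}\label{mestre}
A general binary form of odd degree $n$ lies in exactly one base point free
pencil whose Jacobian is a square.
\end{lema}

\begin{pf}
Write the form as $f=\prod(z-x_i)$. A pencil through $f$ is spanned by $f$ and
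a polynomial $g$ with $g/f=\sum r_i/(z-x_i)$. It has no base point if and only
if all $r_i$ are nonzero. Its Jacobian is a constant multiple of $f'g-fg'$. This
is a square if and only if
\[ \sum_i\frac{r_i}{(z-x_i)^2}=\Big(\sum_i\frac{s_i}{z-x_i}\Big)^2 \]
for some $s\in\C^n$. Comparing polar parts, we find the conditions $r_i=s_i^2$
and $Z(x)s=0$. Now $Z(x)$ is skew-symmetric of odd size, and by
Lemma~\ref{eigen} all its principal minors of size $n-1$ are nonzero. So its
kernel is a line, spanned by a vector none of whose coordinates vanishes.
\end{pf}

Plans \cite{Pl} used these pencils to compare the linear Noether problems for
$\Al_n$ and $\Al_{n-1}$. After dividing by $PGL_2$, the source and the target of
$\varphi_\ell$ become conics which need not have rational points. We show that
they are nevertheless isomorphic.

\begin{prop}\label{iso}
For odd $n\geq5$ the fields $K_n^{\Al_n}$ and $K_n^{\Al_{n-1}}$ are isomorphic.
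\end{prop}

\begin{pf}
Lemma~\ref{mestre} defines a rational map $\mu$ from
$\PP^n=(\PP^1)^n/\Sy_n$ to the Grassmannian of lines in $\PP^n$. Let $B$ be the
closure of its image. By uniqueness, $\mu$ is defined over $\Q$, commutes with
$PGL_2$, and takes the value $\mu(f)$ at the general member of the pencil
$\mu(f)$. So the fibre of $\mu$ over a general $\ell\in B$ is an open part of
the line $\ell$ itself.

A point of $(\PP^1)^n/\Sy_{n-1}$ is a form together with one of its roots. Hence
the restriction of the cover $(\PP^1)^n/\Sy_{n-1}\to\PP^n$ to $\ell$ is
$\varphi_\ell$. Since the Jacobian is a square, all ramification indices of
$\varphi_\ell$ are odd. The local monodromies are therefore even permutations,
and they generate the monodromy group. It follows that the double cover
\[ Y=(\PP^1)^n/\Al_n\longrightarrow\PP^n \]
splits over $\ell$ into two rational curves. The variety
$Y'=(\PP^1)^n/\Al_{n-1}$ is birational to the fibre product of the two covers.
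So over each of these curves the map $Y'\to Y$ is again $\varphi_\ell$.

Let $B'$ be a variety whose function field is the algebraic closure of $\Q(B)$
in $\Q(Y)$. The group $PGL_2$ acts birationally on $B'$. We have seen that the
general fibres of the equivariant maps $Y\dashrightarrow B'$ and
$Y'\dashrightarrow B'$ are irreducible rational curves. Taking invariants we get
\[ k:=\Q(B')^{PGL_2}\ \subset\ K_n^{\Al_n}\ \subset\ K_n^{\Al_{n-1}}. \]
By Rosenlicht's theorem, the general fibres of the rational quotient map
$B'\dashrightarrow B'/PGL_2$ are orbits. Hence a general fibre of
$Y/PGL_2\dashrightarrow B'/PGL_2$ is dominated by a fibre of
$Y\dashrightarrow B'$, and the same holds for $Y'$. So in both cases the general
fibre is a point or an irreducible rational curve, and the two dimensions agree.
Points are impossible, since the second inclusion above has degree $n>1$.

Thus $K_n^{\Al_n}$ and $K_n^{\Al_{n-1}}$ are the function fields of two conics
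over $k$, related by a morphism of odd degree $n$. Lemma~\ref{conics} gives the
assertion.
\end{pf}

Propositions~\ref{marked} and~\ref{iso} together prove Theorem~\ref{odd}.

\section{Rationality of $M_{0,6}/\Al_6$}

For even $n$ the matrix $Z(x)$ is in general invertible, so Mestre's pencil does
not exist. For sextics we show instead that the discriminant is, up to a square,
one of three coordinates on $M_2$.

\begin{teo}\label{A6}
There are functions $m,\xi,\delta$ such that
\[ K_6^{\Sy_6}=\Q(m,\xi,\delta)\qquad\mbox{and}\qquad
   K_6^{\Al_6}=\Q(m,\xi,\sqrt\delta). \]
\end{teo}

We use the polynomial $f$ of (\ref{joubert}). Put $C=c^2$ and give
$\alpha,P,S,C$ the weights $1,2,3,5$. Then $K_6^{\Sy_6}$ is the field of
functions of weight 0 in these four variables. The discriminant $D$ of $f$ is
even in $c$, so it is a polynomial of weight 15 in them. Since
$\prod_{i<j}(z_i-z_j)/c^3$ is an alternating element of $K_6$, we have
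\begin{equation}\label{cover}
K_6^{\Al_6}=K_6^{\Sy_6}\big(\sqrt{D/C^3}\,\big).
\end{equation}
Introduce the following functions of weight 1:
\[ X=\alpha,\qquad U=\alpha-\frac{3S}{2P},\qquad T=\frac{C}{64P^2},\qquad
   V=-\frac{4(4P^3+27S^2)}{3C}. \]
The substitution is inverted by
\begin{equation}\label{inverse}
\alpha=X,\quad P=-12TV-3(X-U)^2,\quad S=\tfrac23P(X-U),\quad C=64TP^2,
\end{equation}
and it is an open immersion on the set $PC\neq0$. Hence $K_6^{\Sy_6}$ is the
function field of the space $\PP^3$ with coordinates $(X:U:T:V)$.

\begin{lema}\label{sextic}
We have $D=P^4\,T\,F$ with a form $F(X,U,T,V)$ of degree $6$. The surface $F=0$
has a triple point at $O=(0:0:0:1)$. Its tangent cone there is $T^2L=0$, where
$L$ is a nonzero linear form in $X,U,T$ with rational coefficients.
\end{lema}

\begin{pf}
For $P=S=c=0$ we have $f=(z^2-\alpha)^3$. By Lemma~\ref{mult}, $D$ lies in the
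ideal $(P,S,c)^4$. So every monomial $\alpha^iP^kS^lC^j$ of $D$ satisfies
$k+l+2j\geq4$. By (\ref{inverse}) it is a constant multiple of
\[ X^i(X-U)^l\,T^j\,P^{k+l+2j}. \]
For $j\geq1$ this is divisible by $P^4T$, and the quotient has degree
$k+l+2j-4$ in $V$. As $i+2k+3l+5j=15$, this degree is at most 2, except for the
monomial $P^5C$. The latter contributes a multiple of $P^3$, whose leading term
in $V$ is a multiple of $T^3V^3$.

The monomials with $j=0$ add up to
\[ \disc p(z^2-\alpha)=-64\,p(-\alpha)\,(4P^3+27S^2)^2
   =64\big(X^3+\tfrac13P(X+2U)\big)(48\,TVP^2)^2. \]
This too is divisible by $P^4T$. The leading term in $V$ of the quotient is a
nonzero multiple of $T^2(X+2U)V^3$. Therefore $F$ is a form of degree
$15-9=6$, and $F=T^2LV^3$ plus terms of lower degree in $V$, with $L\neq0$.
\end{pf}

It follows that
\begin{equation}\label{DF}
D/C^3=F/(512\,TP)^2.
\end{equation}
Thus $M_{0,6}/\Al_6$ is birational to the double cover of $\PP^3$ branched along
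the sextic $F=0$. The map $(\alpha,P,S,c)\mapsto(X,U,T,V)$ is \'etale where
$Pc\neq0$. So by Lemma~\ref{mult}, every polynomial (\ref{joubert}) with
$Pc\neq0$ and at most 4 distinct roots gives a singular point of this sextic. We
use two families of such polynomials and the quadrics
\[ q_1=VT+100XT-U^2,\qquad q_2=V(U+20T)-27X^2+10XU+5U^2. \]

\begin{lema}\label{triple}
The scheme $q_1=q_2=0$ is a reduced, geometrically irreducible quartic curve
$\Gamma$, along which the surface $F=0$ is singular.
\end{lema}

\begin{pf}
The polynomial
\[ (z-1)^3\big(z^3+3z^2+(6-3\alpha)z+10-9\alpha\big) \]
has the form (\ref{joubert}). With $e=\alpha-5$ one finds
\[ P=-3e(e+4),\qquad S=-2(e+4)(e^2+2e-20),\qquad c=-24(e+4), \]
and hence
\[ (X:U:T:V)=(e^3+5e^2:3e^2+20e:1:9e^4+20e^3-100e^2). \]
Since $X/T$ and $U/T$ have coprime degrees in $e$, this is a birational
parametrization of a curve $\Gamma$ of degree 4. It lies in the singular locus
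of the sextic. Substitution shows that $q_1$ and $q_2$ vanish on $\Gamma$. Their
complete intersection also has degree 4, so it equals $\Gamma$.
\end{pf}

The second family consists of the polynomials
\[ (z^2-3z+m)^2\,(z^2+6z+m+9). \]
They have the form (\ref{joubert}) with
\[ \alpha=6-m,\qquad P=27(m-1),\qquad S=27(3m+2),\qquad c=-54m. \]
So for general $m$ the sextic is singular at the point $p_m$ with coordinates
\[ X=6-m,\quad U=-\frac{2m^2-5m+18}{2(m-1)},\quad T=\frac{m^2}{16(m-1)^2},
   \quad V=-\frac{9(4m^2-3m+24)}{m}. \]
Substituting these values, we obtain
\begin{equation}\label{values}
q_1(p_m)=-\frac{(4m^2+7m-36)^2}{16(m-1)^2},\qquad
q_2(p_m)=\frac{3(4m^2+7m-36)^2}{2m(m-1)}.
\end{equation}
The decisive fact is that the quotient of these two expressions has degree 1 in
$m$. In other words, the points $p_m$ form a section of the pencil of quadrics
through $\Gamma$.

\bigskip

\noindent\textsc{Proof of Theorem~\ref{A6}:}
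Consider $m=24q_1/(q_2+24q_1)$ as a function on $\PP^3$ and put $k=\Q(m)$. Then
$K_6^{\Sy_6}$ is the function field of the quadric
\[ \cQ:\quad m\,q_2+24(m-1)\,q_1=0 \]
over $k$. It is smooth, because $q_2$ is nondegenerate. It contains $O$, and by
(\ref{values}) it contains the $k$-point $p_m$, at which $q_1$ does not vanish.

By Lemma~\ref{triple}, the divisor of $q_1$ on $\cQ$ is $\Gamma$, and $F$
vanishes at least doubly along it. Hence
\begin{equation}\label{residual}
F=q_1^2\,R\qquad\mbox{on }\cQ
\end{equation}
for a quadratic form $R$ over $k$. The restriction of $R$ to $\cQ$ vanishes to
order at least 2 at $p_m$. After subtracting a multiple of the equation of
$\cQ$, we may therefore assume that $R=0$ is a cone with vertex $p_m$.

The tangent plane of $\cQ$ at $O$ is $mU+(44m-24)T=0$. It is not defined over
$\Q$, so it differs from the planes $T=0$ and $L=0$. Consequently, on $\cQ$ the
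form $q_1$ vanishes at $O$ to order exactly 1, and by Lemma~\ref{sextic} the
form $F$ vanishes there to order exactly 3. By (\ref{residual}), $R$ vanishes to
order exactly 1. So $O$ is a smooth point of the cone $R=0$.

Choose a basis $l_0,l_1,l_2$ over $k$ of the linear forms vanishing at $p_m$,
such that $l_0$ and $l_1$ vanish at $O$ and $l_0=0$ is the tangent plane of the
cone at $O$. After scaling $l_2$ we have
\[ R=l_0l_2+R_0(l_0,l_1) \]
with a binary quadratic form $R_0$. Put
\[ \xi=\frac{l_1}{l_0},\qquad
   \delta=\frac{R}{l_0^2}=\frac{l_2}{l_0}+R_0(1,\xi). \]
The projection of $\cQ$ from $p_m$ is birational, so
\[ K_6^{\Sy_6}=k(l_1/l_0,\,l_2/l_0)=\Q(m,\xi,\delta). \]
Finally, (\ref{DF}) and (\ref{residual}) give
\[ \frac{D}{C^3}=\delta\cdot\Big(\frac{q_1l_0}{512\,TP}\Big)^2, \]
where the function in brackets has weight 0. The theorem now follows from
(\ref{cover}). \qed

\section{The other subgroups of $\Sy_6$}

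\begin{teo}\label{all}
The field $K_6^G$ is rational for every subgroup $G$ of $\Sy_6$.
\end{teo}

We begin with $PSL_2(\F_5)$, the second group left open in \cite{HaTs}. Here too
the discriminant can be made a coordinate, by means of the following lemma.

\begin{lema}\label{norm}
Let $k$ be a field of characteristic $0$. Let $\Theta\in k[z]$ be a cubic such
that $\Theta'$ has distinct roots, and let $\Psi\in k[z]$ be of degree at most
$6$ with $\Psi'$ divisible by $\Theta'$. For indeterminates $b,u$ put
\[ E=\prod_{\Theta(\zeta)=b}\big(\Psi(\zeta)-u\big). \]
Then $k(b,u)=k(\xi,\delta)$ with functions $\xi,\delta$ such that $E/\delta$ is
a square.
\end{lema}

\begin{pf}
The two critical points of the cubic $\Theta$ have distinct critical values. Let
$\nu\in k[b]$ be the monic quadratic polynomial with these values as roots. Let
$l\in k[b]$ be the polynomial of degree at most 1 such that $\Psi-l(\Theta)$
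vanishes at both critical points. The derivatives of $\nu(\Theta)$ and
$\Psi-l(\Theta)$ vanish there as well, so
\[ \nu(\Theta)=(\Theta')^2h_0,\qquad \Psi-l(\Theta)=(\Theta')^2h_1, \]
with $\deg h_0=2$ and $\deg h_1\leq2$. Put $\lambda=(u-l(b))/\nu(b)$ and
$h=h_1-\lambda h_0$. Then $k(b,u)=k(b,\lambda)$, and $\Theta(\zeta)=b$ implies
$\Psi(\zeta)-u=\Theta'(\zeta)^2h(\zeta)$. So $E$ equals $\prod h(\zeta)$ up to a
square in $k(b)$.

Let $t_1z+t_0$, with $t_0,t_1\in k(\lambda)$, be the remainder of $\Theta$
modulo $h$. At the roots of $h_0$ the cubic $\Theta$ takes its two critical
values. Hence $t_1$ does not vanish at $\lambda=\infty$, and we can define $\xi$
by $b=t_1\xi+t_0$. Write $h=a(z-\eta_1)(z-\eta_2)$ and let $\theta$ be the
leading coefficient of $\Theta$. Then
\[ \prod_{\Theta(\zeta)=b}h(\zeta)
   =\frac{a^3}{\theta^2}\prod_{i=1}^2\big(\Theta(\eta_i)-b\big)
   =\frac{a^3t_1^2}{\theta^2}\prod_{i=1}^2(\eta_i-\xi)
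   =\Big(\frac{at_1}{\theta}\Big)^2h(\xi). \]
With $\delta=h(\xi)=h_1(\xi)-\lambda h_0(\xi)$ we get
$k(b,\lambda)=k(\xi,\lambda)=k(\xi,\delta)$.
\end{pf}

\begin{prop}\label{A5}
The field $K_6^G$ is rational for $G=PGL_2(\F_5)$ and $G=PSL_2(\F_5)$.
\end{prop}

\begin{pf}
On the Segre cubic these are the groups $\Sy_5$ and $\Al_5$ fixing $r=z_6$.
Since $f(r)=0$, equation (\ref{joubert}) shows that $g=f/(z-r)$ is the sum of
$c$ and of $z+r$ times a monic quadratic polynomial in $z^2$. Completing the
square, we write
\[ g=(z+r)(z^2-\beta)^2-u(z+\rho),\qquad \rho=r-c/u. \]
The function $\rho$ has degree 1 and is invariant under $\Sy_5$. Dividing all
$z_i$ by it, we may assume $\rho=1$. Then $K_6$ is the splitting field of $g$
over $K_6^{\Sy_5}=\Q(r,\beta,u)$, and $K_6^{\Al_5}$ is obtained by adjoining
$\sqrt{\disc g}$. Put $b=(1-r)\beta$ and
\[ \Theta=4z^3+(5+3r)z^2+4rz,\qquad
   \Psi=\frac{16z^2(z+r)^3(z+1)}{(1-r)^2}. \]
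Direct computation gives
\begin{align*}
(z+1)g'-g&=(z^2-\beta)(\Theta-b),\\
\Theta-b&=(1-r)(z^2-\beta)+4z(z+r)(z+1).
\end{align*}
The second identity shows that $g(\zeta)=(\zeta+1)(\Psi(\zeta)-u)$ whenever
$\Theta(\zeta)=b$. With $E$ as in Lemma~\ref{norm}, we therefore have the
following products over the five roots of $g$:
\begin{gather*}
\prod(z_i+1)=(1-r)(1-\beta)^2,\qquad \prod(z_i^2-\beta)=u^2(1-\beta),\\
\prod\big(\Theta(z_i)-b\big)=-4^5\prod_{\Theta(\zeta)=b}g(\zeta)
 =4^4(1-r)(1-\beta)\,E.
\end{gather*}
The first identity now yields $\disc g=\prod g'(z_i)=(16u)^2E$. Since
$\Psi'=8z(z+r)^2\,\Theta'/(1-r)^2$, Lemma~\ref{norm} applies with $k=\Q(r)$.
Hence $K_6^{\Al_5}=\Q(r,\xi,\sqrt\delta)$.
\end{pf}

The primitive subgroups of $\Sy_6$ are $\Sy_6$, $\Al_6$, $PGL_2(\F_5)$ and
$PSL_2(\F_5)$, so these have all been dealt with. The imprimitive transitive
groups are treated in \cite{HaTs}. We give a short argument which covers them
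together with the intransitive ones.

\bigskip

\noindent\textsc{Proof of Theorem~\ref{all}:}
We claim that a group $G$ which is intransitive or imprimitive falls under one
of the following cases:

\medskip\noindent
(a) $G$ preserves a set of 2 points;\newline
(b) $G$ fixes a point;\newline
(c) $G$ preserves a partition into 3 pairs and permutes them
transitively;\newline
(d) $G$ preserves a partition into 2 triples and contains $\Al_3\times\Al_3$.

\medskip

This is clear unless $G$ preserves a partition into 2 triples, its orbits have
length 3 or 6, and $G\cap(\Al_3\times\Al_3)$ has order 3. We may then assume that
this normal subgroup is generated by $(123)(456)$. Its normalizer has order 36.
By Sylow's theorem $G$ is conjugate to a subgroup of the group of order 12
generated by $(123)(456)$, $(12)(45)$ and $(14)(25)(36)$. So we are in case (c).

\medskip

(a) Move the two points to $0$ and $\infty$, and call the others
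$x_1,\dots,x_4$. Then $G$ acts on $K_6=\Q(x_1/x_4,x_2/x_4,x_3/x_4)$ by
permutations and simultaneous inversion of the $x_i$. Apply (C).

\medskip

(b) The field $K_6^G$ is the function field of a conic over $K_5^G$, on which
the five marked points form a divisor of odd degree. So it is purely
transcendental over $K_5^G$. The latter field is rational by (B), since
$\overline M_{0,5}$ is a del Pezzo surface of degree 5.

\medskip

(c) An ordered pair of distinct points of $\PP^1$ is the pair of eigenlines of a
unique $2\times2$ matrix with eigenvalues $1,-1$. Let $v_1,v_2,v_3$ be the
matrices of the three pairs. By the invariant theory of three vectors under
$SO_3$, the field $K_6$ is generated by the half traces $x,y,z,w$ of $v_2v_3$,
$v_3v_1$, $v_1v_2$, $v_1v_2v_3$, with the single relation
\begin{equation}\label{cubic1}
w^2=x^2+y^2+z^2-2xyz-1.
\end{equation}
The stabilizer of the partition is $N\rtimes\Delta$. The four-group $N$ changes
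the signs of two of $x,y,z$ and fixes $w$. The group $\Delta=\Sy_3\times\Z/2$
permutes $x,y,z$ and multiplies $w$ by signs. As $G$ has an element of order 3,
either $G\cap N=1$ or $N\subset G$.

In the first case $G$ embeds into $\Delta$, so its subgroup of order 3 is normal.
Since $\Delta$ is the normalizer of a Sylow 3-subgroup of $N\rtimes\Delta$, we
may assume $G\subset\Delta$. In the second case we divide by $N$ first. The field
$K_6^N$ is generated by $w$ and $x'=yz/x$, $y'=zx/y$, $z'=xy/z$, with the
relation
\begin{equation}\label{cubic2}
w^2=x'y'+y'z'+z'x'-2x'y'z'-1.
\end{equation}
Both cubics (\ref{cubic1}) and (\ref{cubic2}) have a double point at $(1,1,1,0)$,
which is fixed by $\Delta$. Projection from it is a $\Delta$-equivariant
birational map onto $\PP(\Q^3\oplus\Q)$. Apply Lemma~\ref{split}.

\medskip

(d) Let $\omega$ be a primitive cube root of unity and regard $W=\Q(\omega)$ as
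a plane over $\Q$. Move the first triple to the points $1,\omega,\omega^2$ of
$\PP(W)$. The second triple is its image under a map
$\zeta\mapsto a\zeta+b\bar\zeta$, unique up to a scalar. This identifies
$M_{0,6}$ with an open set of $\PP(W\oplus W)$. The group $\Al_3\times\Al_3$
multiplies $a$ and $b$ by arbitrary cube roots of unity. The stabilizer of the
partition is generated by this group and the maps
\[ (a,b)\mapsto(\bar b,\bar a),\qquad(a,b)\mapsto(b,a),\qquad
   (a,b)\mapsto(\bar a,-b). \]
The map $(a,b)\mapsto(a^2/\bar a,\,b^2/\bar b)$ commutes with scalars, has
degree 9 and is invariant under $\Al_3\times\Al_3$. So it identifies the quotient
by this group birationally with $\PP(W\oplus W)$. It commutes with the three maps
above. These preserve the two subspaces $a,b\in\Q$ and $a,b\in\Q\sqrt{-3}$, so
Lemma~\ref{split} applies again. \qed

\section{Generic polynomials}

A separable polynomial with coefficients in $\Q(t_1,\dots,t_r)$ is called
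{\it generic} for $G$ over $\Q$ if its Galois group is $G$ and every Galois
extension with group $G$ of a field $k\supset\Q$ is the splitting field of a
specialization with $t_i\in k$.

\begin{teo}\label{generic}
For $n=6$ and for every odd $n\geq5$, the group $\Al_n$ has a generic polynomial
over $\Q$ of degree $n$ with $n-3$ parameters. Every subgroup of $\Sy_6$ has a
generic sextic over $\Q$ with $3$ parameters.
\end{teo}

\begin{pf}
We use the following theorem of Kemper and Mattig \cite{KM}. Let $K$ be a
$G$-stable subfield of the function field of a linear representation of $G$ over
$\Q$. Suppose that $G$ acts faithfully on $K$ and that $K^G=\Q(t_1,\dots,t_r)$ is
purely transcendental. If a finite $G$-stable set $\Sigma$ generates $K$ over
$K^G$, then $\prod_{y\in\Sigma}(z-y)$ is generic for $G$.

Take $K=K_n\subset\Q(x_1,\dots,x_n)$, and let $\Sigma$ consist of the $n$
conjugates of a primitive element of $K_n^{\Sy_{n-1}}$ over $K_n^{\Sy_n}$. The
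assertion follows from Theorems~\ref{odd}, \ref{A6} and~\ref{all}.
\end{pf}

\begin{cor}
The least number of parameters of a generic polynomial over $\Q$ is $3$ for
$\Al_6$ and $4$ for $\Al_7$.
\end{cor}

\begin{pf}
Specialize a generic polynomial with $r$ parameters so that its splitting field
is $\Q(x_1,\dots,x_n)$ over the field of invariants. Its roots generate a subfield
of transcendence degree at most $r$ on which $\Al_n$ acts faithfully. So $r$ is at
least the essential dimension of $\Al_n$. This is 3 for $\Al_6$ by Serre
(\cite{Se}, Proposition 3.6) and 4 for $\Al_7$ by Duncan \cite{Du}.
\end{pf}

\begin{rmk}
{\rm The construction for $\Al_6$ is explicit. Take the point of $\cQ$ with
parameters $m,\xi$ and $\delta=\eta^2$, normalize it by $T=1$, and define
$\alpha,P,S,C$ by (\ref{inverse}). Then
\[ (w^3+Pw+S)^2-C(w+\alpha)\ \in\ \Q(m,\xi,\eta)[w] \]
is generic for $\Al_6$. Indeed, for $w=z^2-\alpha$ it equals $f(z)f(-z)$. So its
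roots are the six conjugate elements $(z_i^2-\alpha)/T$ of $K_6$.}
\end{rmk}

\section{Hyperelliptic curves of higher genus}

In this section the ground field is $\C$. Let $n=2g+2$. Then $M_{0,n}/G$ is the
moduli space of hyperelliptic curves of genus $g$ whose Weierstrass points are
ordered up to $G$. Assume $g\geq6$ and let $G=(\Z/2)^3$. Divide the $n$ points
into $g+1$ pairs. Label the pairs by nontrivial characters of $G$ in such a way
that each of the 7 characters occurs. An element $\sigma\in G$ exchanges the two
points of a pair labelled $\chi$ if $\chi(\sigma)=-1$, and fixes them otherwise.
This embeds $G$ into $\Sy_n$.

\begin{teo}
For this subgroup $G$ the variety $M_{0,n}/G$ is not stably rational.
\end{teo}

We use the Artin--Mumford obstruction in its valuative form (see \cite{CTS}): if
a function field over $\C$ has a nonzero Brauer class which is unramified at all
discrete valuations trivial on $\C$, then it is not stably rational. The first
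half of the proof is a case of a theorem of Reichstein \cite{Re}.

\bigskip

\begin{pf}
Let $K=\C(M_{0,n})$ and $k=K^G$. The generic fibre of
$M_{0,n+1}/G\to M_{0,n}/G$ is an open part of a conic over $k$. Let
$\beta\in Br(k)$ be its class. For a subgroup $H$ of $G$, a point of the conic
over $K^H$ is the same as an $H$-invariant rational map
$(\PP^1)^n\dashrightarrow\PP^1$ commuting with $PGL_2$.

Suppose there is such a map for $H=G$. Write it as $(F_0:F_1)$ with coprime forms
of degree $d_i$ in the $i$-th point. The two points of a pair have the same
degree, so $\sum d_i$ is even. As $SL_2$ has no nontrivial characters, the vector
$(F_0,F_1)$ is equivariant for $SL_2$. Applying $-1\in SL_2$ shows that
$\sum d_i$ is odd. This contradiction proves $\beta\neq0$.

For each character $\chi\neq1$ write $K^{\ker\chi}=k(\sqrt{a_\chi})$, and put
$a_1=1$. The map $\chi\mapsto a_\chi$ is a homomorphism to $k^*/k^{*2}$. A marked
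point in a pair labelled $\chi$ is fixed by $\ker\chi$. Hence each of the 7
quadratic extensions $k(\sqrt{a_\chi})$ splits $\beta$.

Let $v$ be a discrete valuation of $k$ trivial on $\C$, with residue field
$\kappa$, and let $\partial\in\kappa^*/\kappa^{*2}$ be the residue of $\beta$. The
characters for which $v(a_\chi)$ is even form a subgroup of index at most 2. So
there are units $a,a'$ at $v$ such that $\beta$ is split by each of $k(\sqrt a)$,
$k(\sqrt{a'})$ and $k(\sqrt{aa'})$. These extensions are unramified at $v$. Hence
$\partial$ becomes trivial when a square root of any one of $\bar a$, $\bar a'$,
$\bar a\bar a'$ is adjoined to $\kappa$. If $\partial\neq1$, this means
\[ \partial=\bar a=\bar a'=\bar a\bar a'\qquad\mbox{in }\kappa^*/\kappa^{*2}, \]
which gives $\partial=\partial^2=1$, a contradiction. So $\beta$ is nonzero and
unramified everywhere.
\end{pf}

\begin{rmk}
{\rm The linear action of this group $G$ is diagonalizable, so
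$\C(x_1,\dots,x_n)^G$ is rational. Thus a positive answer to Noether's problem for
a permutation group does not imply even the stable rationality of $M_{0,n}/G$.}
\end{rmk}

\end{document}
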